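\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\THR}{\mathsf{THR}}
\newcommand{\ETHR}{\mathsf{ETHR}}
\newcommand{\MAJ}{\mathsf{MAJ}}
\newcommand{\IP}{\mathsf{IP}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\rk}{\operatorname{rank}}

\title{Heavy Weights Without Carries Cannot Approximate Inner Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Does the Walsh--Hadamard matrix $H_n$ keep a large sign rank after a constant fraction of its signs are changed? Lower bounds for this problem transfer to depth-2 threshold circuits with arbitrary weights. The best known result applies to integer matrices whose entries have $o(\sqrt n)$ bits.

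We remove the restriction on the size of the entries in two settings. First, let $M$ be a matrix of rank $r$ whose entries are polynomials in $t$ of any degree. If their leading coefficients have the signs of $H_n$, and magnitudes in $[1,U]$, on 51\% of the entries, then $\log(2r)\log(2U)=\Omega(\sqrt n)$. Second, over every field of characteristic other than two, a matrix whose \emph{zero pattern} agrees with $H_n$ on 51\% of the entries has rank $2^{\Omega(\sqrt n)}$. As a consequence, depth-3 circuits with any top gate, $k$ exact threshold gates in the middle and threshold gates at the bottom need size $2^{\Omega(\sqrt n/k)}/n$ to approximate Inner Product. All weights are arbitrary, and the exponent is optimal up to a factor $O(\log n)$.

The new ingredient is a way to divide by a low-rank matrix, and to read off its leading coefficients, inside a Kronecker power. We combine it with the recent planar prices for tensors. The question for arbitrary real matrices remains open.
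\end{abstract}

\section{Introduction}

A threshold gate, denoted by $\THR$, outputs the sign of an affine form with real weights. An exact threshold gate, denoted by $\ETHR$, tests whether such a form vanishes. Much of the study of small-depth threshold circuits asks what large weights are good for. Goldmann, H{\aa}stad and Razborov \cite{GHR92} showed that they are useless at the bottom of a depth-2 circuit whose top gate is a majority. Chattopadhyay and Mande \cite{CM17} showed that they are useful there once the top gate is also heavy.

The standard test function is Inner Product modulo two, denoted by $\IP$. Its communication matrix is
\[
H_n(x,y)=(-1)^{x\cdot y},\qquad x,y\in\{0,1\}^n .
\]
The \emph{sign rank} of a sign matrix is the least rank of a real matrix with the same signs. Forster \cite{For02} proved that $H_n$ has sign rank at least $2^{n/2}$, which gives exponential lower bounds for $\THR\circ\MAJ$ circuits \cite{FKL01}. The function of \cite{CM17}, a decision list of non-equalities, shows that this method stops there: it has linear size $\THR\circ\THR$ circuits and exponential sign rank. However, Alman and Williams \cite{AW17} observed that every small $\THR\circ\THR$ circuit has small sign rank \emph{after a few entries are changed}. This leads to the following question. How large must the rank of a matrix be if it has the signs of $H_n$ on most entries?

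There has been rapid progress recently. OpenAI \cite{OAI26} constructed a system of prices for tensors placed in the Euclidean plane. Using it, Cao, Qi and Wang \cite{CQW26} and Kominers and Thaler \cite{KT26} proved rigidity bounds for $H_n$. In particular, a real matrix that \emph{equals} $H_n$ on 99\% of the entries has rank $2^{\Omega(\sqrt n)}$. Wunderlich \cite{Wun26} passed from values to signs. He proved that an integer matrix of rank $r$ and height $U$, with the signs of $H_n$ on two thirds of the entries, satisfies $\log(2+r)\log(2+U)=\Omega(\sqrt n)$. He asked whether the rank must be large with no assumption on the height. Separately, a recent preprint, which we know through the account in \cite{Tom26}, proves that $\THR\circ\THR$ circuits need $2^{\Omega(n^{1/12})}$ gates to agree with $\IP$ on 51\% of the inputs.

Wunderlich's bound says nothing once the entries have $\sqrt n$ bits. The familiar uses of heavy weights, such as comparisons and decision lists, are well beyond this range. In these examples the weights are powers of a large base $t$, and the sign is decided by the highest power that does not cancel. Our first theorem covers all matrices of this kind. For a nonzero polynomial $f$, let $\lc f$ be its leading coefficient, and put $\lc 0=0$.

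\begin{theorem}\label{thm:sign}
There is a constant $c>0$ for which the following holds. Let $M$ be a $2^n\times2^n$ matrix with entries in $\mathbb{Q}[t]$ and rank $r$ over $\mathbb{Q}(t)$. Suppose that
\[
1\le H_n(x,y)\cdot\lc M(x,y)\le U
\]
for at least a $\frac12+\gamma$ fraction of the pairs $(x,y)$, where $\gamma>0$. Then
\[
\log(2r)\,\log(2U)\ \ge\ \frac{c\,\gamma^2\sqrt n}{\log(2/\gamma)} .
\]
\end{theorem}

The degrees of the entries play no role. For large real $t$, the matrix $M$ has the signs of its leading coefficients, and the ratios between its entries are unbounded. The case of degree zero is Wunderlich's theorem.

Our second theorem concerns exact thresholds. Here no restriction on the entries remains.

\begin{theorem}\label{thm:zero}
There is a constant $c>0$ for which the following holds over every field of characteristic other than two. Let $L_1,\dots,L_k$ be $2^n\times2^n$ matrices of ranks at most $r_1,\dots,r_k$, where each $r_j\ge1$. Let $\varphi:\{0,1\}^k\to\{-1,1\}$ be arbitrary. If
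\[
\varphi\big([L_1(x,y)=0],\dots,[L_k(x,y)=0]\big)=H_n(x,y)
\]
for at least a $\frac12+\gamma$ fraction of the pairs, where $\gamma>0$, then $\sum_j\log(2r_j)\ge c\,\gamma^2\sqrt n$.
\end{theorem}

Geometrically, no incidence graph of points and hyperplanes in dimension $2^{o(\sqrt n)}$ has constant correlation with $\IP$. Over a fixed finite field, Fermat's little theorem reduces this to ordinary rigidity, at a loss that grows with the field. That reduction is unavailable over $\mathbb{R}$, $\mathbb{C}$ or large finite fields. Characteristic two must be excluded, since $x\cdot y$ has rank $n$.

To state the consequences for circuits, we need one more kind of gate. A \emph{non-equality list} over a field $\F$ is a decision list of any length. Each of its queries asks whether an affine form in the inputs of the gate, with coefficients in $\F$, is nonzero. The first query that succeeds determines the output. Exact threshold gates are lists of length one over $\mathbb{R}$.

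\begin{corollary}\label{cor:depth3}
Fix a field of characteristic other than two. Consider a depth-3 circuit with an arbitrary top gate, $k$ non-equality lists over this field in the middle, and $s$ threshold gates at the bottom. If it agrees with $\IP$ on 51\% of the inputs, then
\[
k\log(ns)=\Omega(\sqrt n),
\]
with an absolute constant. Conversely, for $1\le k\le\sqrt n$ there is such a circuit, with $k$ exact threshold gates in the middle and $k\log(ns)=O(\sqrt n\log n)$, that agrees with $\IP$ on 99\% of the inputs.
\end{corollary}

Call a threshold gate \emph{carry-free} if it computes the sign of a never-zero sum $\sum_{i=1}^s\pm W^{e_i}g_i$. Here the $g_i\in\{0,1\}$ are its inputs, which may be repeated or constant, $W>s$, and the $e_i$ are arbitrary non-negative integers. This includes majority gates and the top gate used in \cite{CM17}.

\begin{corollary}\label{cor:carry}
A $\THR\circ\THR$ circuit with a carry-free top gate that agrees with $\IP$ on 51\% of the inputs has size $2^{\Omega(n^{1/4})}$. If $d\ge1$ layers of unbounded fan-in $\mathsf{AND}$ and $\mathsf{OR}$ gates, with negations, are inserted between the two threshold layers, then for fixed $d$ the size is $2^{n^{\Omega(1/d)}}$.
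\end{corollary}

We stress two limitations. We do not answer Wunderlich's question for all real matrices, and we do not improve the exponent $1/12$ for unrestricted top gates. Also, all our lower bounds rest on Theorem~\ref{thm:price}, which we take from recent preprints and use as a black box.

\subsection{Our Techniques and Related Work}

The outer argument follows \cite{CQW26,KT26,Wun26}. A matrix $g$ defines a diagonal operator, which we place on a thin rectangle in the plane. Three copies of the operator of $H_n$ compose to a pair of crossing wires, and crossing wires have a known price. So it suffices to show that the operator of a supposed approximation $g$ is cheap. Low-rank matrices and sparse matrices are cheap. Our matrices are neither. The zero pattern of a matrix of rank two can be the identity matrix, and leading coefficients can be more complicated still.

Prices are additive on Kronecker powers, so we may study $g^{\otimes k}$ for huge $k$. Its entries are indexed by words of $k$ pairs $(x,y)$. In a typical word, no pair occurs much more often than expected. Wunderlich uses such a cap on multiplicities to find a common denominator. He then approximates reciprocals modulo a power of two, and this step needs small integers.

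Our first idea is that on capped words, division is exact over every field. If each letter occurs at most $h$ times, then the product over the letters of the word, times the product over the \emph{missing} letters, is a constant. By a classical identity for symmetric functions, the second product is a polynomial of degree $O(k)$ in the entries at the letters that are present. Hence it has low rank, however large the entries are.

The second idea extracts leading coefficients. Let $A$ and $B$ be the two products, now polynomials in $t$, and let $AB$ have degree $d$. The coefficient of $t^j$ in $A$ vanishes when $j$ is too large. The coefficient of $t^{d-j}$ in $B$ vanishes when $j$ is too small. Their product therefore detects the event $\deg A=j$. There are only $O(k)$ values of $j$, so the degrees cost nothing in the limit.

Finally, Theorem~\ref{thm:sign} uses a rational approximation to the sign function \cite{New64,BRS95}, so we must divide a second time. The denominator is now a polynomial in leading coefficients, and it need not have low rank. We expand it using the same identity. Only a small fraction of the positions can receive a large exponent, and we pay the full price for those. Words that violate the cap are handled by a variant of Wunderlich's inclusion--exclusion argument.

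\section{Preliminaries}

Logarithms are to base two. Let $Z=\{0,1\}^n\times\{0,1\}^n$ and $m=|Z|$. We view a $2^n\times2^n$ matrix as a function on $Z$, and write $H=H_n$. Products and quotients of such matrices are \emph{entrywise}. Rank is subadditive, and it is submultiplicative under entrywise products. We write $\|g\|_2$ for the root mean square of the entries of $g$.

A \emph{word} $z\in Z^k$ indexes an entry of a $2^{nk}\times2^{nk}$ matrix. For $S\subseteq[k]$, let $z_S$ be the subword on $S$, and put
\[
g^S(z)=\prod_{i\in S}g(z_i).
\]
Thus $g^{[k]}$ is the $k$th Kronecker power of $g$. Extending the field does not change ranks, so we work over an algebraically closed field $\F$ of characteristic other than two.

A \emph{placed tensor} has one finite-dimensional factor at each of finitely many sites in the plane. In a tensor product, factors at a common site are merged. Sites with a one-dimensional factor may be added or dropped. A \emph{wire} of dimension $d$ is the tensor $\sum_{i=1}^d e_i\otimes e_i$ on two sites. The \emph{swap} $Y_\ell$ is the operator $e_x\otimes e_y\mapsto e_y\otimes e_x$, for $x,y\in\{0,1\}^\ell$. We place its inputs at the upper corners, and its outputs at the lower corners, of a rectangle of height $3$ and width $w\in(0,1]$. It consists of two wires along the diagonals.

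\begin{theorem}[OpenAI \cite{OAI26}]\label{thm:price}
There is a function $\PP$ from placed tensors over $\F$ to $\mathbb{R}\cup\{-\infty\}$, with $\PP(0)=-\infty$, that has the following properties.
\begin{enumerate}
\item[(P1)] $\PP(T\otimes T')\le\PP(T)+\PP(T')$ and $\PP(T^{\otimes k})=k\,\PP(T)$.
\item[(P2)] Applying a linear map at a site does not increase $\PP$.
\item[(P3)] A wire of dimension $d$ and length $\lambda$ has price $\lambda\log d$. The swap has price $\PP(Y_\ell)=2\ell\sqrt{9+w^2}$.
\item[(P4)] If $T_1,\dots,T_a$ have the same format, on sites whose convex hull has semiperimeter $\Delta>0$, then $\PP(\sum_iT_i)\le\max_i\PP(T_i)+\Delta\log a$.
\end{enumerate}
For $\F=\mathbb{C}$, the function can be chosen to satisfy one more property.
\begin{enumerate}
\item[(P5)] If an operator $X$, placed like $Y_\ell$, has entries in $2^{-6\ell}\mathbb{Z}$ and $\|X-Y_\ell\|_F\le2^\ell/64$, then $\PP(X)\ge\PP(Y_\ell)-32$.
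\end{enumerate}
\end{theorem}

We use the formulation in \cite[Section 3]{Wun26}; see \cite[Section 2.2]{Tom26} for arbitrary fields. Property (P5) is \cite[Lemma 3.1]{Wun26} with no divisible error. It is derived there from OpenAI's modular approximation theorem, and we need it only for Theorem~\ref{thm:sign}.

From now on, assume $n\ge400$ and put
\[
w=20/\sqrt n .
\]
For a matrix $g$ on $Z^k$, let $C(g)$ be the diagonal operator $e_x\otimes e_y\mapsto g(x,y)\,e_x\otimes e_y$. Place it on a rectangle of height $1$ and width $w$, with inputs above outputs, $x$ on the left and $y$ on the right. The semiperimeter is at most $2$. Our upper bounds on $\PP(C(g))$ hold for every position of this rectangle.

The next two lemmas are adapted from \cite[Sections 5.2 and 6.2]{Wun26}. We include their proofs.

\begin{lemma}\label{lem:networks}
Let $g$ be a matrix on $Z^k$.
\begin{enumerate}
\item[(a)] If $g(z)=f(z_I)V(z)$, where $I\subseteq[k]$, $f$ is arbitrary and $\rk V\le R$, then $\PP(C(g))\le2nk+400|I|+w\log R$.
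\item[(b)] If at most a $2^{-1600k}$ fraction of the entries of $g$ are nonzero, then $\PP(C(g))\le2nk$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $i\notin I$, send $x_i$ and $y_i$ down the vertical sides, at price $2n$. For $i\in I$, join each corner to the center by a wire of dimension $2^n$, at price $2n\sqrt{1+w^2}\le2n+400$. A linear functional at the center forces the upper and lower labels to agree, and inserts the factor $f(z_I)$. Write $V=\sum_{a\le R}u_a(x)v_a(y)$. A wire along the top side carries $a$, and the upper corners insert $u_a(x)$ and $v_a(y)$. Now apply (P1)--(P3).

(b) Assume $g\ne0$. Take the central vertical segment of length $1/2$, and put on it a wire indexed by the support of $g$. Join each endpoint to the two nearest corners by wires of dimension $2^{nk}$. The endpoints check that all labels are consistent, and one of them inserts the entry of $g$. Each of the four outer wires has length $\sqrt{1/16+w^2/4}\le1/4+w^2/2$. The total price is at most
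\[
\tfrac12(2nk-1600k)+4nk\left(\tfrac14+\tfrac{w^2}2\right)=2nk.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:swap}
Let $g$ be a matrix on $Z$ with $\PP(C(g))\le2n+17$ for every position of the rectangle. Then $g\ne H$. If moreover $\F=\mathbb{C}$ and the entries of $g$ are rational numbers in $[-1,1]$, then $\|g-H\|_2>1/300$.
\end{lemma}

\begin{proof}
In this proof, products of operators denote composition. Let $N=2^n$, and define
\[
U_1(g)=\tfrac1N(I\otimes H)\,C(g)\,(I\otimes H),\qquad U_2(g)=\tfrac1N(H\otimes I)\,C(g)\,(H\otimes I).
\]
Put $X=U_1(g)U_2(g)U_1(g)$. Stacking three rectangles and contracting at the shared corners gives $\PP(X)\le6n+51$. On the other hand,
\[
\PP(Y_n)=6n+\frac{800}{\sqrt{9+w^2}+3}\ge6n+129 .
\]
The operator $U_1(H)$ maps $(x,y)$ to $(x,x+y)$, and $U_2(H)$ maps it to $(x+y,y)$. Hence $g=H$ would give $X=Y_n$, which is impossible.

Now let $g$ be rational with $|g|\le1$, and suppose $\|g-H\|_2\le1/300$. Each $U_i(g)$ is orthogonally similar to $C(g)$, so it has operator norm at most $1$. Also $\|U_i(g)-U_i(H)\|_F\le N/300$. Telescoping gives $\|X-Y_n\|_F\le N/100$.

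Choose a rational $\theta$ with $|\theta-1|\le1/200$ such that $\theta X$ has dyadic rational entries. Since $\|X\|_F\le N$, we have $\|\theta X-Y_n\|_F\le N/64$. For large $\ell$, the operator $\theta X\otimes Y_{\ell-n}$ satisfies the hypotheses of (P5). Therefore
\[
\PP(X)\ge\PP(Y_\ell)-32-\PP(Y_{\ell-n})=\PP(Y_n)-32\ge6n+97,
\]
a contradiction.
\end{proof}

Following \cite{AW17}, define the \emph{signed translate} of $g$ by $(u,v)\in Z$ to be
\[
g_{u,v}(x,y)=(-1)^{u\cdot y+v\cdot x+u\cdot v}\,g(x+u,y+v).
\]
It has the same rank as $g$, and $(Hg_{u,v})(x,y)=(Hg)(x+u,y+v)$. Hoeffding's inequality and averaging give the following.

\begin{lemma}\label{lem:translates}
Let $G\subseteq Z$ have density at least $\frac12+\gamma$, and let $\varepsilon>0$ be a constant. There are an odd $\mu=O(\gamma^{-2})$ and $s_1,\dots,s_\mu\in Z$ with the following property. For all but an $\varepsilon$ fraction of $z\in Z$, more than half of the points $z+s_j$ lie in $G$.
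\end{lemma}

We also use two standard approximations.

\begin{lemma}[\cite{New64,BRS95}]\label{lem:newman}
For $U\ge1$ and $0<\eta\le1/2$, there are integer polynomials $P,Q$ of degree $O(\log(2U)\log(1/\eta))$ with these properties: $Q>0$ and $|P/Q|\le1$ on $\mathbb{R}$, the function $P/Q$ is odd, and $P/Q\ge1-\eta$ on $[1,U]$.
\end{lemma}

\begin{proof}
Let $\Pi(a)=\prod_{j=0}^{\lceil\log U\rceil}(a+2^j)^{2e}$, where $e$ is the least integer with $2\cdot9^{-e}\le\eta$. Put $P=\Pi(a)-\Pi(-a)$ and $Q=\Pi(a)+\Pi(-a)$. The polynomials $\Pi(a)$ and $\Pi(-a)$ are non-negative and have no common root. Every $a\in[1,U]$ is within a factor two of some $2^j$, so $\Pi(-a)\le9^{-e}\,\Pi(a)$.
\end{proof}

\begin{lemma}[\cite{AW17}]\label{lem:gates}
For every threshold gate $g:Z\to\{0,1\}$ and $0<\varepsilon<1$, there is a random integer matrix $\tilde g$ that has rank $O(n^2/\varepsilon)$ over every field and satisfies $\Pr[\tilde g(z)\ne g(z)]\le\varepsilon$ for all $z$.
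\end{lemma}

\begin{proof}
The gate compares a function of $x$ with a function of $y$. Only the order of their values matters, so both may be taken to be $(n+1)$-bit integers. Splitting by the first differing bit writes $g$ as a sum of at most $n+2$ equality tests. Replace each test by equality of random hash values from a set of size $\lceil(n+2)/\varepsilon\rceil$.
\end{proof}

\section{Hardness of approximating $H_n$ by quotients}

Call a word \emph{$h$-bounded} if no letter of $Z$ occurs in it more than $h$ times. Such a word has length at most $hm$, and its subwords are also $h$-bounded. The following measure takes the place of the logarithm of the rank.

\begin{definition}
For a matrix $g$ on $Z$, let $R_h(g)$ be the least $R\ge1$ such that, for every $k\le hm$, some matrix of rank at most $R$ agrees with $g^{[k]}$ on all $h$-bounded words. The \emph{repetition exponent} of $g$ is
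\[
\rho(g)=\limsup_{h\to\infty}\frac{\log R_h(g)}{hm}.
\]
\end{definition}

Signed translates have the same repetition exponent, and the all-ones matrix has exponent $0$.

\begin{lemma}\label{lem:poly}
If a polynomial $\Phi$ has degree at most $d_j$ in its $j$th variable, then
\[
\rho\big(\Phi(g_1,\dots,g_l)\big)\le\sum_jd_j\big(\rho(g_j)+1\big).
\]
\end{lemma}

\begin{proof}
Listing $g_j$ exactly $d_j$ times, we may assume that $\Phi$ is multilinear in $l$ variables. Then $\Phi(g_1,\dots,g_l)^{[k]}$ is a linear combination of the $2^{lk}$ matrices $\prod_jg_j^{S_j}$, where $S_j\subseteq[k]$. On $h$-bounded words, $g_j^{S_j}$ agrees with a matrix of rank at most $R_h(g_j)$. Since $k\le hm$, we get $R_h(\Phi(g_1,\dots,g_l))\le2^{lhm}\prod_jR_h(g_j)$.
\end{proof}

The next identity is the source of both of our divisions. For $e\in\mathbb{N}^k$, write $|e|=\sum_ie_i$.

\begin{lemma}\label{lem:missing}
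Let $q$ be a function from $Z$ to a commutative ring. Let $\ell=hm$ and $k\le\ell$. Put
\[
c_j=(-1)^j\,[T^{\ell-k-j}]\prod_{a\in Z}(1+Tq(a))^h ,
\]
so that $c_j=0$ for $j>\ell-k$. If $z\in Z^k$ is $h$-bounded and the letter $a$ occurs $n_a$ times in it, then
\[
\prod_{a\in Z}q(a)^{h-n_a}=\sum_{e\in\mathbb{N}^k}c_{|e|}\prod_{i=1}^kq(z_i)^{e_i}.
\]
\end{lemma}

\begin{proof}
As formal power series in $T$,
\[
\prod_a(1+Tq(a))^{h-n_a}=\prod_a(1+Tq(a))^h\cdot\prod_{i=1}^k\sum_{e_i\ge0}(-Tq(z_i))^{e_i}.
\]
The left side is a product of exactly $\ell-k$ linear factors. Compare the coefficients of $T^{\ell-k}$.
\end{proof}

We now show that leading coefficients have small repetition exponent, whatever the degrees are.

\begin{lemma}\label{lem:leading}
Let $M$ be a matrix on $Z$ whose entries are nonzero polynomials in $\F[t]$, and let $r$ be its rank over $\F(t)$. Then each of the matrices
\[
\lc M,\qquad 1/\lc M,\qquad(-1)^{\deg M}
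\]
has repetition exponent at most $3\log r+2$.
\end{lemma}

\begin{proof}
Let $\delta$ be the largest degree of an entry. Fix $h$ and $k\le\ell=hm$. Put $A=M^{[k]}$, and let $B(z)$ be the right side of the identity in Lemma~\ref{lem:missing} for $q=M$. Thus $B$ is defined on all words.

The entries of $A$ and $B$ are polynomials of degree at most $\ell\delta$. Over $\F(t)$, the rank of $A$ is at most $r^\ell$. The sum defining $B$ has at most $\binom\ell k\le2^\ell$ nonzero terms, each of rank at most $r^\ell$. So $B$ has rank at most $(2r)^\ell$.

Let $A_j$ and $B_j$ be the matrices of coefficients of $t^j$, taken to be zero for $j<0$. Substituting an element of $\F$ for $t$ does not increase rank. Interpolation at $\ell\delta+1$ points therefore gives, over $\F$,
\begin{equation}\label{eq:coeff}
\rk A_j\le(\ell\delta+1)\,r^\ell,\qquad\rk B_j\le(\ell\delta+1)\,(2r)^\ell .
\end{equation}

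Let $D=\prod_{a\in Z}M(a)^h$, and put $d=\deg D$ and $\kappa=\lc D\ne0$. Suppose that $z$ is $h$-bounded. Lemma~\ref{lem:missing} gives $A(z)B(z)=D$, so $\deg A(z)+\deg B(z)=d$. If $j>\deg A(z)$, then $A_j(z)=0$. If $j<\deg A(z)$, then $B_{d-j}(z)=0$. Hence the matrix $W_j=\kappa^{-1}A_jB_{d-j}$ satisfies
\[
W_j(z)=[\deg A(z)=j].
\]
Consequently, on $h$-bounded words,
\[
\lc A=\sum_{j=0}^{d}A_jW_j,\qquad
\frac1{\lc A}=\frac1\kappa\sum_{j=0}^dB_{d-j}W_j,\qquad
(-1)^{\deg A}=\sum_{j=0}^d(-1)^jW_j .
\]
The left sides are the $k$th Kronecker powers of the three matrices in the statement. By \eqref{eq:coeff}, each right side has rank at most $(\ell\delta+1)^4(4r^3)^\ell$. Since $\delta$ is fixed, the first factor disappears in the limit $h\to\infty$.
\end{proof}

\subsection{The price of a quotient}

Fix the absolute constants
\[
K=2^{200000},\qquad b=100K,\qquad c_0=\frac1{40bK}.
\]
We make no attempt to optimize them.

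\begin{lemma}\label{lem:quotient}
Let $p,q$ be matrices on $Z$, where $q$ has no zero entry, and let $\rho(p),\rho(q)\le\rho$. Then
\[
\PP(C(p/q))\le2n+14+2wbK(\rho+1).
\]
\end{lemma}

\begin{proof}
Put $g=p/q$. Let $h$ be a large multiple of $K$, and set $\ell=hm$ and $k=\ell/K$. We take $h$ so large that $R_h(p),R_h(q)\le2^{(\rho+1)\ell}$. Put $R=b^k\,2^{b(\rho+1)\ell}$.

\medskip\noindent\textbf{Step 1: bounded words.}
We claim that for every $S\subseteq[k]$ there is a matrix $G_S$ on $Z^k$ with the following two properties.
\begin{itemize}
\item $G_S(z)=g^S(z)$ whenever $z_S$ is $h$-bounded.
\item $G_S$ is a sum of at most $2^k(\ell+1)$ terms $f(z_T)V(z)$, with $|T|\le k/100$ and $\rk V\le R$.
\end{itemize}
Let $D=\prod_aq(a)^h$, a nonzero scalar. If $z_S$ is $h$-bounded, Lemma~\ref{lem:missing} applied to $z_S$ gives
\[
g^S(z)=\frac{p^S(z)}D\sum_{e\in\mathbb{N}^S}c_{|e|}\prod_{i\in S}q(z_i)^{e_i}.
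\]
Only terms with $|e|\le\ell$ contribute. For these, the set $T=\{i:e_i\ge b\}$ has size at most $\ell/b=k/100$. Group the terms by $T$ and by $j=\sum_{i\notin T}e_i$. The coefficient $c_{|e|}$ depends on the exponents outside $T$ only through $j$. So each group factors as
\[
f_{T,j}(z_T)\cdot\Bigg(p^S(z)\sum_{\substack{e\in\{0,\dots,b-1\}^{S\setminus T}\\|e|=j}}\ \prod_{i\in S\setminus T}q(z_i)^{e_i}\Bigg)
\]
for some function $f_{T,j}$. The inner sum has at most $b^k$ monomials. Each of them equals $\prod_{u=1}^{b-1}q^{S_u}$, where $S_u=\{i\in S\setminus T:e_i\ge u\}$.

Replace $p^S$ and every $q^{S_u}$ by a matrix of rank at most $2^{(\rho+1)\ell}$ that agrees with it when $z_S$ is $h$-bounded. The expression in parentheses then has rank at most $R$. This proves the claim.

\medskip\noindent\textbf{Step 2: overloaded letters.}
For a word $z$ and $J\subseteq[k]$, let $I(J)$ be the set of positions in $J$ whose letter occurs more than $h$ times in $z_J$. This set depends only on $z_J$. Define
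\[
\Psi_J(z)=g^{I(J)}(z)\,G_{[k]\setminus I(J)}(z),\qquad
\Lambda_J=\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}\Psi_{J'} .
\]
The subword outside $I([k])$ is $h$-bounded, so $\Psi_{[k]}=g^{[k]}$. By M\"obius inversion,
\begin{equation}\label{eq:mobius}
g^{[k]}=\sum_{|J|\le k/100}\Lambda_J+\sum_{|J|>k/100}\Lambda_J .
\end{equation}

Consider the first sum. Grouping the sets $J'$ by the value of $I(J')$ gives
\[
\Lambda_J(z)=\sum_{I\subseteq J}f_{I,J}(z_J)\,G_{[k]\setminus I}(z)
\]
for some functions $f_{I,J}$. There are at most $3^k$ pairs $I\subseteq J$. By Step 1, the first sum in \eqref{eq:mobius} consists of at most $6^k(\ell+1)$ terms of the form $f(z_{J\cup T})V(z)$, with $|J\cup T|\le k/50$ and $\rk V\le R$. By Lemma~\ref{lem:networks}(a), each has price at most $2nk+8k+w\log R$.

We next show that the second sum is sparse. Suppose that $i\in J\setminus I(J)$. The letter $z_i$ occurs at most $h$ times in $z_J$, so adding or removing $i$ does not change $I(J')$ for any $J'\subseteq J$. The terms of $\Lambda_J(z)$ then cancel in pairs. Thus $\Lambda_J(z)\ne0$ forces $I(J)=J$. In that case, all letters of $z_J$ lie in a subset of $Z$ of size at most $k/h=m/K$. A union bound over $J$ and over this subset shows that the second sum is supported on a fraction at most
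\[
2^k\cdot2^m\cdot K^{-k/100}=2^{m-1999k}
\]
of the words. For large $k$ this is below $2^{-1600k}$, and Lemma~\ref{lem:networks}(b) bounds the price by $2nk$.

\medskip\noindent\textbf{Step 3: taking the limit.}
Since $C(g^{[k]})=C(g)^{\otimes k}$, properties (P1) and (P4) give
\[
k\,\PP(C(g))\le2nk+8k+w\log R+2\log\big(6^k(\ell+1)+1\big).
\]
Divide by $k$ and let $h\to\infty$. We obtain
\[
\PP(C(g))\le2n+8+2\log6+w\big(\log b+bK(\rho+1)\big),
\]
which implies the lemma.
\end{proof}

This yields our main technical result.

\begin{theorem}\label{thm:core}
Let $p,q$ be matrices on $Z$, where $q$ has no zero entry. Suppose that $\max(\rho(p),\rho(q))+1\le c_0\sqrt n$.
\begin{enumerate}
\item[(a)] The matrix $p/q$ differs from $H$ on more than a $2^{-1600}$ fraction of the entries.
\item[(b)] If $\F=\mathbb{C}$ and the entries of $p/q$ are rational numbers in $[-1,1]$, then $\|p/q-H\|_2>1/300$.
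\end{enumerate}
\end{theorem}

\begin{proof}
The hypothesis forces $n\ge c_0^{-2}\ge400$. Lemma~\ref{lem:quotient} gives $\PP(C(p/q))\le2n+15$, so (b) follows from Lemma~\ref{lem:swap}. If (a) fails, then $\PP(C(H-p/q))\le2n$ by Lemma~\ref{lem:networks}(b). Property (P4) then gives $\PP(C(H))\le2n+17$, contradicting Lemma~\ref{lem:swap}.
\end{proof}

\section{Lower bounds}

We begin with sign patterns.

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Replace each entry $M(z)$ by $tM(z)+1$. This raises the rank by at most one and makes every entry nonzero. It does not change any nonzero leading coefficient.

Let $G$ be the set of entries where $1\le H\cdot\lc M\le U$. Apply Lemma~\ref{lem:translates} with $\varepsilon=10^{-6}$, and let $a_1,\dots,a_\mu$ be the corresponding signed translates of $\lc M$. By Lemma~\ref{lem:leading}, $\rho(a_j)\le3\log(r+1)+2$. On all but a $10^{-6}$ fraction of the entries, more than half of the indices $j$ satisfy $1\le Ha_j\le U$.

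Take $P,Q$ from Lemma~\ref{lem:newman} with $\eta=10^{-3}/\mu$. Their degrees are at most some $d=O(\log(2U)\log(2/\gamma))$. Let $\Phi$ be the multilinear polynomial that equals majority on $\{-1,1\}^\mu$, and put
\[
g=\Phi\!\left(\frac{P(a_1)}{Q(a_1)},\dots,\frac{P(a_\mu)}{Q(a_\mu)}\right),\qquad q=\prod_{j=1}^\mu Q(a_j),\qquad p=gq .
\]
Both $p$ and $q$ are polynomials of degree at most $d$ in each $a_j$. By Lemma~\ref{lem:poly}, their repetition exponents are $O(\mu d\log(2r))$.

The value $g(z)$ is the expected majority of independent signs whose means are $P(a_j(z))/Q(a_j(z))$. In particular $|g|\le1$. If $1\le H(z)a_j(z)\le U$, the $j$th sign equals $H(z)$ with probability at least $1-\eta/2$. When this condition holds for more than half of the indices, a union bound gives $|g(z)-H(z)|\le\mu\eta=10^{-3}$. Hence
\[
\|g-H\|_2^2\le10^{-6}+4\cdot10^{-6}<300^{-2}.
\]
The entries of $g$ are rational. Theorem~\ref{thm:core}(b) therefore gives $\mu d\log(2r)=\Omega(\sqrt n)$, which is the claimed bound.
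\end{proof}

For matrices that already take the values $\pm1$, no approximation of the sign is needed.

\begin{lemma}\label{lem:boolean}
Let $g_1,\dots,g_k$ be $\pm1$ matrices on $Z$, viewed over $\F$. If some $\pm1$-valued function of them agrees with $H$ on at least a $\frac12+\gamma$ fraction of the entries, then $\sum_j(\rho(g_j)+1)=\Omega(\gamma^2\sqrt n)$.
\end{lemma}

\begin{proof}
Since the characteristic is not two, every function on $\{-1,1\}^k$ is a multilinear polynomial over $\F$. By Lemma~\ref{lem:poly}, the given function $g$ satisfies $\rho(g)\le\sum_j(\rho(g_j)+1)$. By Lemma~\ref{lem:translates}, the majority of $\mu=O(\gamma^{-2})$ signed translates of $g$ differs from $H$ on at most a $2^{-1600}$ fraction of the entries. This majority has repetition exponent at most $\mu(\rho(g)+1)$. Apply Theorem~\ref{thm:core}(a) with $q=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
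Let $M_j(z)=tL_j(z)+1$ and $g_j=(-1)^{\deg M_j}$. Then $g_j(z)=1$ exactly when $L_j(z)=0$. The matrix $M_j$ has no zero entry and has rank at most $r_j+1$. So $\rho(g_j)\le3\log(r_j+1)+2$ by Lemma~\ref{lem:leading}. Now apply Lemma~\ref{lem:boolean}.
\end{proof}

We turn to circuits.

\begin{proof}[Proof of Corollary~\ref{cor:depth3}]
Apply Lemma~\ref{lem:gates} to each bottom gate with $\varepsilon=1/(200s)$. By averaging, we can fix matrices $\tilde g_1,\dots,\tilde g_s$ that are simultaneously correct on 99.5\% of the inputs. The sum $r_0$ of their ranks is $O(n^2s^2)$.

Consider one list. Let its queries be $\lambda_1,\dots,\lambda_J$ and its outputs be $\sigma_1,\dots,\sigma_J\in\{-1,1\}$. We take $\lambda_J=1$, so that $\sigma_J$ is the default output. Evaluate the queries on the matrices $\tilde g_i$, and put
\[
M=\sum_{j=1}^J\sigma_j\,t^{J-j}\lambda_j,\qquad M'=\sum_{j=1}^Jt^{J-j}\lambda_j .
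\]
Neither matrix has a zero entry, and $\lc M/\lc M'$ is the output of the list. Both matrices are $\F[t]$-linear combinations of the $\tilde g_i$ and the all-ones matrix. Their ranks are thus at most $r_0+1$, regardless of $J$.

By Lemmas~\ref{lem:leading} and~\ref{lem:poly}, the output of each list has repetition exponent $O(\log(ns))$. The modified circuit agrees with $H$ on 50.5\% of the inputs. Lemma~\ref{lem:boolean} gives $k\log(ns)=\Omega(\sqrt n)$.

For the converse we use interpolation, as in \cite{AW17}. By Chebyshev's inequality, $S=\sum_ix_iy_i$ lies in a fixed interval of length $O(\sqrt n)$ on 99\% of the inputs. Split the even integers of this interval into $k$ sets $E_1,\dots,E_k$, each of size at most some $d=O(\sqrt n/k)$. The $j$th middle gate tests whether $\prod_{a\in E_j}(S-a)=0$. This polynomial is a linear combination of the conjunctions of at most $d$ of the products $x_iy_i$. There are at most $(n+1)^d$ such conjunctions, and each is a threshold gate. The top gate outputs $1$ exactly when some test succeeds.
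\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:carry}]
Let $s$ bound the size of the circuit, including the fan-in of the top gate $\sum_i\pm W^{e_i}g_i$. At every input, the polynomial $\sum_i\pm t^{e_i}g_i$ has an integer leading coefficient of magnitude between $1$ and $s$. Since $W$ exceeds the fan-in, this coefficient has the sign of the top gate.

In depth two, fix matrices $\tilde g_i$ as in the previous proof. The matrix $M=\sum_i\pm t^{e_i}\tilde g_i$ has rank $O(n^2s^2)$ over $\mathbb{Q}(t)$. It satisfies the hypothesis of Theorem~\ref{thm:sign} with $U=s$ and $\gamma=1/200$. Hence $\log^2(ns)=\Omega(\sqrt n)$.

Now suppose that there are $d$ intermediate layers. Each input of the top gate is then an $\mathsf{AC}^0$ function of the bottom gates. Such a function has a random integer polynomial of degree $(\log s)^{O(d)}$ that computes it at each input with error probability at most $1/(400s)$ \cite{BRS91,Tar93}. Substitute into these polynomials the matrices of Lemma~\ref{lem:gates}, with $\varepsilon=1/(400s)$. A polynomial of degree $D$ in matrices of total rank $r_0$ has rank at most $(r_0+1)^D$. So $M$ now has rank $2^{(\log ns)^{O(d)}}$, while $U$ and $\gamma$ are unchanged. Theorem~\ref{thm:sign} gives $(\log ns)^{O(d)}=\Omega(\sqrt n)$.
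\end{proof}

\section{Conclusions}

Large weights can be used to test many equations at once, and to rank many outcomes by priority. The second use is enough to defeat the sign rank method \cite{CM17}. Our results show that neither use helps to approximate Inner Product, even when the number of priorities is unbounded. For exact thresholds, Corollary~\ref{cor:depth3} determines the trade-off between the two lower layers of a depth-3 circuit up to a logarithmic factor in the exponent.

What our method does not handle is carries. When $t$ is an integer such as $2$, lower powers of $t$ can cancel a higher one, and the coefficient extraction in Lemma~\ref{lem:leading} no longer detects the scale of an entry. The main open problem is to remove the factor $\log(2U)$ from Theorem~\ref{thm:sign}. This would answer Wunderlich's question in full, and would give a $2^{\Omega(\sqrt n)}$ lower bound for all $\THR\circ\THR$ circuits that approximate Inner Product.

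\begin{thebibliography}{CQW26}
\bibitem[AW17]{AW17} J.~Alman and R.~Williams. Probabilistic rank and matrix rigidity. In \emph{STOC}, 2017.
\bibitem[BRS91]{BRS91} R.~Beigel, N.~Reingold and D.~Spielman. The perceptron strikes back. In \emph{Structure in Complexity Theory}, 1991.
\bibitem[BRS95]{BRS95} R.~Beigel, N.~Reingold and D.~Spielman. PP is closed under intersection. \emph{J.~Comput.\ Syst.\ Sci.}, 50, 1995.
\bibitem[CM17]{CM17} A.~Chattopadhyay and N.~S.~Mande. Weights at the bottom matter when the top is heavy. arXiv:1705.02397, 2017.
\bibitem[CQW26]{CQW26} Cao, Qi and Wang. Separating $\mathsf{PH}^{\mathrm{cc}}$ from $\mathsf{PSPACE}^{\mathrm{cc}}$ via Walsh--Hadamard rigidity. arXiv:2612.21418, 2026.
\bibitem[FKL+01]{FKL01} J.~Forster, M.~Krause, S.~V.~Lokam, R.~Mubarakzjanov, N.~Schmitt and H.~U.~Simon. Relations between communication complexity, linear arrangements, and computational complexity. In \emph{FSTTCS}, 2001.
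\bibitem[For02]{For02} J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J.~Comput.\ Syst.\ Sci.}, 65, 2002.
\bibitem[GHR92]{GHR92} M.~Goldmann, J.~H{\aa}stad and A.~Razborov. Majority gates vs.\ general weighted threshold gates. \emph{Computational Complexity}, 2, 1992.
\bibitem[KT26]{KT26} Kominers and Thaler. Preprint, 2026, as cited in \cite{Wun26}.
\bibitem[New64]{New64} D.~J.~Newman. Rational approximation to $|x|$. \emph{Michigan Math.~J.}, 11, 1964.
\bibitem[OAI26]{OAI26} OpenAI. Euclidean geometry in the asymptotic spectrum of tensors. Preprint, 2026.
\bibitem[Tar93]{Tar93} J.~Tarui. Probabilistic polynomials, $\mathrm{AC}^0$ functions and the polynomial-time hierarchy. \emph{Theoret.\ Comput.\ Sci.}, 113, 1993.
\bibitem[Tom26]{Tom26} T.~S.~Tomar. Lower bounds for inner product and Kronecker powers: composite moduli, threshold gates, and linear circuits of every depth. arXiv:2612.00720, 2026.
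\bibitem[Wun26]{Wun26} H.~Wunderlich. Inner product is hard for randomized PP protocols. arXiv:2612.35214, 2026.
\end{thebibliography}

\end{document}
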